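\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{klem}[subsubsection]{Key Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ta}{\widehat H}
\newcommand{\ol}{\overline}
\newcommand{\Hoalg}{\mathtt{Hoalg}}
\newcommand{\Valg}{\mathtt{Viral}}
\newcommand{\Com}{\mathtt{COM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
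\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Admissible operads: a criterion and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Fix a commutative ring $k$ and write $C(k)$ for the category of complexes over it. An operad in $C(k)$ is \emph{admissible} if its algebras form a closed model category (CMC) whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections.

Hinich proved admissibility for $\Sigma$-split operads in~\cite{haha} and for cofibrant operads in~\cite{voa}, Thm.~3.1. Berger and Fresse (\cite{BF}, 3.1.3) proved it whenever the projection $\CE\otimes\CO\to\CO$ has a section, $\CE$ being the Barratt--Eccles operad; see also~\cite{BM,LR}. These conditions are only sufficient. For a general $\Sigma$-cofibrant operad one has a semi-model structure~\cite{Sp}, and Berger and Fresse left open whether every $E_\infty$-operad is admissible. All operads are admissible only if $k\supseteq\Q$, see~\cite{PS}.

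Let $R$ be a commutative dg $k$-algebra. We say that $\CO$ is \emph{admissible over $R$} if the $\CO$-algebras in dg $R$-modules have such a CMC structure, and that $\CO$ is \emph{universally admissible} if this holds for every $R$. The operads of the three classes above have this stronger property. In this note we determine all the operads which have it.

\subsection{}
Let $W_d$ be the complex $\Z=\Z$ placed in degrees $d,d+1$. The complexes
$$K_{n,d}(S)=\CO(\{1,\ldots,n\}\sqcup S)\otimes_{\Sigma_n}W_d^{\otimes n},$$
$S$ running through the finite sets, form a right $\CO$-module $K_{n,d}$. Let $K_{n,d}^\vee$ be its character module. Our main result (Theorem~\ref{main}) is the following.

\smallskip
{\bf Theorem.} {\em An operad $\CO$ in $C(k)$ is universally admissible if and only if the modules $K_{n,0}^\vee$ and $K_{n,1}^\vee$ are contractible whenever $n>1$ is a power of a prime not invertible in $k$.}
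\smallskip

Nothing is assumed about $\CO$ or $k$, and no algebras appear in the condition.

\subsection{}
For operads with zero differential the criterion yields a converse to the theorem of~\cite{haha}: \emph{such an operad of finite type over a field is universally admissible if and only if it is $\Sigma$-split.} Moreover, an operad is admissible as soon as it becomes admissible after its differential is replaced by zero (Theorem~\ref{graded}). This covers cofibrant operads and the operads of Berger and Fresse. It also covers the surjection operad and the singular chains of the little cubes and linear isometries operads.

The main theorem reaches beyond $\Sigma$-cofibrant and $\Sigma$-split operads. It shows that \emph{the Eilenberg--Zilber operad $\CZ$ is admissible}. In~\cite{voa}, Mandell's theorem~\cite{man} is treated by passing to a cofibrant resolution of $\CZ$. We prove that $\CZ$ itself can be used.

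\subsection{}
One could hope for two simpler statements: that every $\Sigma$-cofibrant operad is admissible, or that admissibility over $k$ alone has a criterion of the same kind. Both are false.
\begin{itemize}
\item Over any $k\not\supseteq\Q$ there is an $E_\infty$-operad of finite type which is not admissible (Theorem~\ref{einfty}). This answers the question of Berger and Fresse.
\item For finite dimensional operads over $\F_p$, admissibility is algorithmically undecidable, whereas universal admissibility amounts to a finite system of linear equations (Theorem~\ref{undec}).
\end{itemize}
The closest earlier counterexample, due to Fresse, concerns the colored operad whose algebras are operads; see~\cite{err} and~\cite{BaW}, Example~2.8.

\subsection{Content of Sections}
Section~\ref{digest} collects the known facts we use. The main theorem is proved in Section~\ref{s-main}, and Section~\ref{s-split} relates it to $\Sigma$-splittings. The counterexamples occupy Section~\ref{s-counter}. Section~\ref{appl} deals with the Eilenberg--Zilber operad.

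\section{Operads, modules and group cohomology: a digest}
\label{digest}

\subsection{Operads}
Inputs of operations are indexed by finite sets, and nullary operations are allowed. Differentials have degree $+1$. A \emph{standard cofibrant} operad is built from the initial one by successively adjoining free generators with prescribed differentials. A \emph{cofibrant} operad is a retract of a standard one. Cofibrant resolutions always exist (\cite{err}, 1.2); no model structure on operads will be needed.

A superscript $\#$ means that the differential is replaced by zero. Tensor products with complexes of abelian groups, such as $W_d$, are taken over $\Z$. We fix an injective cogenerator $J$ of $k$-modules, with $J=k$ if $k$ is a field, and put $X^\vee=\Hom_k(X,J)$.

\subsection{Modules}
Attach to $\CO$ the dg category $\PP$ whose objects are the finite sets, with
$$\PP(S,T)=\bigoplus_{f:S\to T}\ \bigotimes_{t\in T}\CO(f^{-1}(t)).$$
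It is generated by the bijections and the \emph{elementary} morphisms $\id\sqcup\,o:T_0\sqcup S\to T_0\sqcup\{t\}$, $o\in\CO(S)$. A \emph{right} (resp.\ \emph{left}) \emph{module} will mean a contravariant (resp.\ covariant) dg functor $\PP\to C(k)$. Thus right modules are the usual right $\CO$-modules of~\cite{F}. If $M$ is a right module and $L$ a left one, then $M^\vee$ is a left module and
\begin{equation}\label{dual}
(M\otimes_\PP L)^\vee=\Hom_\PP(L,M^\vee)
\end{equation}
as complexes. A module is \emph{contractible} if its identity is a boundary in its complex of endomorphisms.

For a finite set $I$ let $\CO[I]$ be the right module $S\mapsto\CO(I\sqcup S)$, and write $\CO[n]$ when $I=\{1,\ldots,n\}$. Then $K_{n,d}=\CO[n]\otimes_{\Sigma_n}W_d^{\otimes n}$.

\subsection{Algebras}
An $\CO$-algebra $A$ over $R$ defines a left module $T_A$, where $T_A(S)$ is the tensor product over $R$ of copies of $A$ indexed by $S$. For a right module $M$ we put $M(A)=M\otimes_\PP T_A$. The complexes $\CO_A(n)=\CO[n](A)$ form the enveloping operad of $A$. If $F(X)$ is the free algebra over $R$ on a complex $X$, then
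\begin{equation}\label{coprod}
A\sqcup F(X)=\bigoplus_{n\ge0}\CO_A(n)\otimes_{\Sigma_n}X^{\otimes n},\qquad \CO_A(0)=A,
\end{equation}
see~\cite{F}, Ch.~4. By~\cite{haha}, Thm.~2.2.1, $\CO$ is admissible over $R$ if all maps $A\to A\sqcup F(W_d)$ are quasi-isomorphisms. The converse holds because these maps have the left lifting property with respect to surjections. Since $K_{n,d+2}$ is a shift of $K_{n,d}$, we get the following.

\begin{prop}\label{h1}
$\CO$ is admissible over $R$ if and only if $K_{n,d}(A)$ is acyclic for all algebras $A$ over $R$, all $n\ge1$ and $d=0,1$.
\end{prop}

A \emph{Young subgroup} of $\Sigma_n$ is the group of permutations preserving each block of a partition of $\{1,\ldots,n\}$.

\begin{lem}\label{young}
Suppose $K_{m,d}(B)$ is acyclic for all algebras $B$ over $R$. Let $G=\Sigma_m\times\Sigma_{n_1}\times\ldots\times\Sigma_{n_r}\subseteq\Sigma_n$ be a Young subgroup. Then for every algebra $A$ over $R$ and all complexes $X_i$ the complex
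$$\CO_A(n)\otimes_G\bigl(W_d^{\otimes m}\otimes X_1^{\otimes n_1}\otimes\ldots\otimes X_r^{\otimes n_r}\bigr)$$
is acyclic.
\end{lem}
\begin{proof}
By~(\ref{coprod}) it is a direct summand of $K_{m,d}(B)$ for $B=A\sqcup F(\bigoplus X_i)$.
\end{proof}

\subsection{Cohomologically trivial modules}
\label{ct}
A module $M$ over a finite group $G$ is \emph{cohomologically trivial} (c.t.) if the Tate groups $\Ta^*(H,M)$ vanish for all subgroups $H$. We use the following facts, see~\cite{Br}, Ch.~VI.
\begin{itemize}
\item[(T1)] A module over a $p$-group is c.t.\ if two consecutive Tate groups of the whole group vanish.
\item[(T2)] The class of c.t.\ modules is closed under induction, filtered colimits, and tensoring by $\Z$-free modules. A $k[G]$-module $M$ is c.t.\ if and only if $M^\vee$ is. Over a field, c.t.\ means projective.
\item[(T3)] $M$ is c.t.\ if it is c.t.\ over each elementary abelian subgroup. This is Chouinard's theorem~\cite{Ch} applied to the kernel of a surjection from a free $\Z[G]$-module onto $M$; for $\Z$-free modules, c.t.\ means projective.
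\end{itemize}
Let $G$ act on an object $Y$ of an additive category. A \emph{Higman operator} on $Y$ is an endomorphism $\theta$ with $\sum_{g\in G}g\theta g^{-1}=\id$. A $G$-module having a Higman operator is c.t.

\section{Main theorem}
\label{s-main}

\begin{Thm}\label{main}
The following conditions on an operad $\CO$ in $C(k)$ are equivalent.
\begin{itemize}
\item[(a)] $\CO$ is universally admissible.
\item[(b)] $\CO$ is admissible over every trivial square-zero extension $k\oplus E$, $E\in C(k)$.
\item[(c)] The left modules $K_{n,d}^\vee$ are contractible for all $n\ge1$ and all $d$.
\item[(d)] They are contractible for $d=0,1$ and $n=p^r$, where $r\geq1$ and $p$ is a prime not invertible in $k$.
\end{itemize}
\end{Thm}

If the modules $K_{n,d}$ are contractible, so are their duals. The converse holds when $k$ is a field and $\CO$ is of \emph{finite type}, that is, all $\CO(n)^i$ are finitely generated.

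\subsection{Realization of left modules}
The left modules $T_A$ are very special, since they take disjoint unions to tensor products. The theorem rests on the fact that, once $R$ is allowed to vary, their direct summands are arbitrary.

\begin{klem}\label{key}
For every left module $L$ there exist $E\in C(k)$ and an $\CO$-algebra $A$ over $R=k\oplus E$ such that $L$ is a direct summand of $T_A$.

If $\CO$ and $L$ have zero differential (resp.\ are concentrated in degree $0$), the same is true of $E$ and $A$.
\end{klem}
\begin{proof}
1. {\em A pairing.} Choose an infinite set $\Omega$. Let $F$ be the free $\CO$-algebra over $k$ on cycles $x_v$, $v\in\Omega$, of degree $0$. The left module $T_F$ is graded by the multidegree in the $x_v$. For a finite subset $S\subset\Omega$ put $x_S=\bigotimes_{v\in S}x_v$. The map $\alpha\mapsto\alpha x_S$ identifies $\PP(S,-)$ with the component of $T_F$ which has degree one in each $x_v$, $v\in S$, and degree zero in the other generators. We call this the component of multidegree $S$.

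Put $E=\bigoplus_{S\subset\Omega}L(S)$, the sum being over the finite subsets. Define a map of left modules $\rho:T_F\otimes E\to L$ as follows. For $\ell\in L(S)$ set
$$\rho(\alpha x_S\otimes\ell)=\alpha\ell,$$
and set $\rho(z\otimes\ell)=0$ if $z$ has a multidegree other than $S$. Extend $\rho$ by zero on $T_F$. This gives a map from $T_{F\otimes R}=T_F\oplus (T_F\otimes E)$ to $L$.

2. {\em The algebra.} Let $I\subseteq F\otimes E$ consist of the elements $y$ such that $\rho(z\otimes y)=0$ for all finite sets $T$ and all $z\in F^{\otimes T}$. This is a subcomplex, and it is annihilated by $E$. Since $\rho$ commutes with elementary morphisms, $I$ is an ideal of the algebra $F\otimes R$. Put $A=(F\otimes R)/I$.

The kernel of $T_{F\otimes R}\to T_A$ is spanned by the tensors with one factor in $I$ and the others in $F$. As $\rho$ commutes with permutations, it vanishes on this kernel. We obtain $\rho:T_A\to L$.

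3. {\em A section.} For a finite set $T$ and an injection $c:T\to\Omega$ define a chain map $\phi_c:L(T)\to T_A(T)$ by
$$\phi_c(\ell)=\Bigl(\bigotimes_{t\in T}x_{c(t)}\Bigr)\otimes c_*\ell,\qquad c_*\ell\in L(c(T))\subseteq E.$$
Then $\rho\phi_c=\id$.

Let $\alpha=\id\sqcup\,o:T_0\sqcup S\to T_0\sqcup\{t\}$ be elementary. Let $c$ and $c'$ be injections of its source and target into $\Omega$ which agree on $T_0$. For $\ell\in L(T_0\sqcup S)$ we claim that
$$y=o\bigl((x_{c(s)})_{s\in S}\bigr)\otimes c_*\ell\;-\;x_{c'(t)}\otimes c'_*(\alpha\ell)$$
lies in $I$. Indeed, if $z$ has a multidegree other than $c(T_0)$, both terms contribute zero to $\rho(z\otimes y)$. If $z=\beta\bigl(\bigotimes_{u\in T_0}x_{c(u)}\bigr)$ with $\beta\in\PP(T_0,T')$, both contribute $(\beta\sqcup\id)\alpha\ell$, and they cancel. Consequently
\begin{equation}\label{phi}
\alpha\,\phi_c=\phi_{c'}\,\alpha .
\end{equation}

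When $o$ is the unit of $\CO$, this says that $\phi_c$ is unchanged if one value of $c$ is changed. Since $\Omega$ is infinite, any two injections $T\to\Omega$ are joined by a chain of such changes. So $\phi=\phi_c$ does not depend on $c$, and therefore commutes with bijections. By~(\ref{phi}) it commutes with elementary morphisms. Thus $\phi$ is a map of left modules with $\rho\phi=\id$.

The last assertion of the lemma is clear from the construction.
\end{proof}

\subsection{Proof of the theorem}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are trivial.

\subsubsection{} (b)$\Rightarrow$(c). By Proposition~\ref{h1} and Lemma~\ref{key}, the complex $K_{n,d}\otimes_\PP L$ is acyclic for every left module $L$. Take $L=K_{n,d}^\vee$. By~(\ref{dual}) the complex of endomorphisms of $L$ is acyclic, so $L$ is contractible. (This last step is the usual test for purity by character modules.)

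\subsubsection{} (d)$\Rightarrow$(a). Fix $R$ and $d\in\{0,1\}$. We show by induction on $n$ that $K_{n,d}(A)$ is acyclic for all $A$. For $n=1$ it equals $\CO_A(1)\otimes W_d$, which is contractible.

Let $n>1$ and $0<m<n$. By the induction hypothesis and Lemma~\ref{young}, the complex $\CO_A(n)\otimes_{\Sigma_m\times\Sigma_{n-m}}W_d^{\otimes n}$ is acyclic. Multiplication by $\binom nm$ on $K_{n,d}(A)$ factors through it, by the transfer. The greatest common divisor of these binomial coefficients is $p$ if $n$ is a power of a prime $p$, and is $1$ otherwise. So $K_{n,d}(A)$ is acyclic unless $n$ is as in (d). In that case $K_{n,d}(A)^\vee=\Hom_\PP(T_A,K_{n,d}^\vee)$ is contractible, and $K_{n,d}(A)$ is again acyclic. \qed

\section{$\Sigma$-split operads}
\label{s-split}

Let $\Lambda(I)$ be the free abelian group on the total orders of a finite set $I$, and let $\res_{I'}:\Lambda(I)\to\Lambda(I')$ be the restriction to $I'\subseteq I$. In our notation, a \emph{$\Sigma$-splitting} (\cite{haha}, 4.2; see also~\cite{rect}, 2.5) is a family of maps of right modules
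$$\tau_I:\CO[I]\to\CO[I]\otimes\Lambda(I),$$
compatible with bijections of the sets $I$, such that $\tau_\emptyset=\id$ and $\res_{I'}\tau_I=\tau_{I'}$ on $\CO(I\sqcup S)$ for all $I'\subseteq I$.

\begin{Thm}\label{graded}
Let $\CO$ be an operad with zero differential.

1. $\CO$ is admissible if and only if the $\Sigma_n$-modules $\CO_A(n)$ are c.t.\ for all $n$ and all algebras $A$ with zero differential.

2. $\CO$ is universally admissible if and only if each left module $\CO[n]^\vee$ has a Higman operator of degree $0$ with respect to $\Sigma_n$. If $\CO$ is concentrated in degree $0$, it is enough to test universal admissibility on ordinary commutative $k$-algebras.

3. If $k$ is a field and $\CO$ is of finite type, then $\CO$ is universally admissible if and only if it is $\Sigma$-split.

4. If $\CO$ is admissible (resp.\ universally admissible), then so is every operad $\CP$ with $\CP^\#=\CO$.
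\end{Thm}

\subsection{Four lemmas}
The complex $W_d^{\otimes m}$ is contractible over $\Z$ and has the form
\begin{equation}\label{koszul}
0\to\epsilon^d\to Y_1\to\ldots\to Y_{m-1}\to\epsilon^{d+1}\to0 .
\end{equation}
Here $\epsilon$ is the sign representation of $\Sigma_m$, and $Y_j$ is induced from a product of sign and trivial characters of $\Sigma_j\times\Sigma_{m-j}$.

\begin{lem}\label{suff}
Let $G\subseteq\Sigma_n$, $n\geq1$, and let $X$ be a complex of c.t.\ $G$-modules. Then $X\otimes_GW_d^{\otimes n}$ is acyclic.
\end{lem}
\begin{proof}
For each $i$, the complex $X^i\otimes W_d^{\otimes n}$ is bounded, exact, and consists of c.t.\ modules. So its complex of coinvariants is exact. Thus $X\otimes_GW_d^{\otimes n}$ is the total complex of a bicomplex with exact rows and finitely many columns.
\end{proof}

The next lemma is a converse. Its second step is in the spirit of the study of modules without cohomology in~\cite{BCR}.

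\begin{lem}\label{nec}
Let $M$ be a $\Sigma_n$-module. Suppose that $M\otimes_GW_d^{\otimes m}$ is acyclic for $d=0,1$ and for every Young subgroup $G=\Sigma_m\times G'$ with $m\ge2$, where $G'$ acts trivially on $W_d^{\otimes m}$. Then $M$ is c.t.
\end{lem}
\begin{proof}
We show that $M$ is c.t.\ over every Young subgroup $G$, by induction on its order. Let $G\ne1$.

1. {\em $\Ta^*(G,M)=0$.} Write $G=\Sigma_m\times G'$ with $m\ge2$. The modules $M\otimes Y_j$ are induced from smaller Young subgroups, so they are c.t.\ over $G$. Tensor~(\ref{koszul}) by $M$ and splice the sequences for $d=0$ and $d=1$. We get an exact sequence
$$0\to M\to M_{2m-3}\to\ldots\to M_0\to M\to0$$
with c.t.\ modules $M_j$. Hence $\Ta^*(G,M)$ is periodic of period $2m-2$. By hypothesis the sequence stays exact on passing to coinvariants. Iterating it, we get a resolution of $M$ by c.t.\ modules whose coinvariants are exact. So $H_j(G,M)=0$ for $j>0$, and the claim follows by periodicity.

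2. By (T3) it remains to treat an elementary abelian $p$-subgroup of $G=\prod\Sigma_{n_i}$. If it is intransitive on some block, it lies in a smaller Young subgroup and we are done. Otherwise its image $\Pi_i$ in each $\Sigma_{n_i}$ acts simply transitively, and it is contained in $\Pi=\prod\Pi_i$. By (T1) it suffices to prove that $\Ta^*(\Pi,M)=0$.

Note that $M$ is c.t.\ over every subgroup $\prod\Pi_i'\ne\Pi$ with $\Pi'_i\subseteq\Pi_i$, since such a subgroup is intransitive on some block. This has two consequences.

First, let $\Gamma=N_G(\Pi)/\Pi$. The composite of corestriction to $G$ with restriction to $\Pi$ is zero by Step~1. In its double coset formula only the elements normalizing $\Pi$ contribute. Therefore
\begin{equation}\label{norm}
\sum_{\delta\in\Gamma}\delta(x)=0\quad\text{for all }x\in\Ta^*(\Pi,M).
\end{equation}

Second, let $\Pi_i^*=\Hom(\Pi_i,\Q/\Z)\subseteq H^2(\Pi,\Z)$. Every nonzero $\chi\in\Pi_i^*$ acts invertibly on $\Ta^*(\Pi,M)$. Indeed, put $K=\Ker(\chi:\Pi\to\Q/\Z)$. Up to sign, $\chi$ acts by the double connecting map of the sequence
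$$0\to M\to M\otimes\Z[\Pi/K]\to M\otimes\Z[\Pi/K]\to M\to0,$$
and the Tate cohomology of the middle terms is $\Ta^*(K,M)=0$.

The group $\Pi$ is its own centralizer in $G$. So $\Gamma$ acts faithfully on $\bigoplus\Pi_i^*$, preserving each summand. For each $\gamma\ne1$ in $\Gamma$ choose $\chi_\gamma$ in some $\Pi_i^*$ with $\gamma\chi_\gamma\ne\chi_\gamma$. Suppose that $\sum_\delta c_\delta\,\delta(x)=0$ for all $x$, with coefficients $c_\delta\in H^{\mathrm{even}}(\Pi,\Z)$. Substitute $\chi_\gamma x$ for $x$ and subtract $\gamma\chi_\gamma$ times the original identity. This gives a new identity, with coefficients $c_\delta(\delta\chi_\gamma-\gamma\chi_\gamma)$. Starting from~(\ref{norm}), do this once for each $\gamma\ne1$. Only the term $\delta=1$ survives, and we get
$$\prod_{\gamma\ne1}(\chi_\gamma-\gamma\chi_\gamma)\cdot x=0 .$$
Each factor acts invertibly, so $x=0$.
\end{proof}

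\begin{lem}\label{higman}
Let a finite group $G$ act on an object $Y$ of an abelian category $\CA$. If $\Hom(L,Y)$ is c.t.\ for every $L\in\CA$, then $Y$ has a Higman operator.
\end{lem}
\begin{proof}
We need $\Ta^0(G,\End Y)=0$ for the conjugation action. It suffices to prove this for a Sylow subgroup, so assume that $G$ is a $p$-group.

Let $Q$ be a complete resolution of $\Z$ by finitely generated free $\Z[G]$-modules. The complex $X=\Hom_G(Q,Y)$ in $\CA$ becomes acyclic after applying any functor $\Hom(L,-)$. Taking for $L$ its objects of cycles, we see that $X$ is contractible. So $\Hom(X,L)$ is acyclic for all $L$. Since the dual of $Q$ is again a complete resolution, this means that $\Ta^*(G,\Hom(Y,L))=0$ for all $L$.

Now let $G\times G$ act on $\End Y$ through the source and the target. The higher cohomology of the second factor vanishes by hypothesis. Its invariants are $\Hom(Y,Y^G)$, and we have just seen that the first factor has no higher cohomology with these coefficients. By the Hochschild--Serre spectral sequence, $H^j(G\times G,\End Y)=0$ for $j>0$. By (T1), $\End Y$ is c.t.\ over $G\times G$. In particular $\Ta^0$ vanishes for the diagonal subgroup.
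\end{proof}

\begin{lem}\label{compat}
An operad with zero differential is $\Sigma$-split if and only if each right module $\CO[n]$ has a Higman operator of degree $0$.
\end{lem}
\begin{proof}
Put $I=\{1,\ldots,n\}$. Given a splitting, the coefficient of the standard order in $\tau_I$ is a Higman operator.

Conversely, suppose the maps $\tau_{I'}$ have been constructed for $|I'|<n$. Let $e_i:\Lambda(I\setminus i)\to\Lambda(I)$ adjoin $i$ as the least element. Define maps of right modules $\xi_i:\CO[I]\to\CO[I]\otimes\Lambda(I)$ by
$$\xi_0=0,\qquad \xi_i=\xi_{i-1}+e_i\bigl(\tau_{I\setminus i}-\res_{I\setminus i}\xi_{i-1}\bigr).$$
Then $\res_{I\setminus j}\xi_i=\tau_{I\setminus j}$ for $j\le i$. This is clear for $j=i$. For $j<i$ it follows by induction, because the expression in brackets restricts to zero on $I\setminus\{i,j\}$.

Let $\theta$ be a Higman operator on $\CO[n]$ and put $\tau_I=\sum_{g\in\Sigma_n}g\,\xi_n\theta\,g^{-1}$. This map is equivariant, and for $I'\subsetneq I$
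$$\res_{I'}\tau_I=\sum_g g\,\tau_{g^{-1}I'}\,\theta\,g^{-1}=\tau_{I'}\sum_g g\theta g^{-1}=\tau_{I'}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{graded}}
\subsubsection{Sufficiency} Let $\CP^\#=\CO$ and let $A$ be a $\CP$-algebra over $R$. Then $\CP_A(n)^\#=\CO_{A^\#}(n)$, where $A^\#$ is an algebra over $R^\#$.

If $R=k$ and the condition in~1 holds, these modules are c.t. If the condition in~2 holds, they are c.t.\ for every $R$, since by~(\ref{dual}) their duals have Higman operators. In either case Lemma~\ref{suff} and Proposition~\ref{h1} show that $\CP$ is admissible over $R$.

\subsubsection{Necessity} Suppose $\CO$ is admissible over $R$, and let $R$ and $A$ have zero differential. By Lemma~\ref{young} with $X_i=\Z$, each graded piece of $\CO_A(n)$ satisfies the hypothesis of Lemma~\ref{nec}. So $\CO_A(n)$ is c.t. For $R=k$ this proves~1.

Let $\CA$ be the category of left modules with zero differential and maps of degree $0$. If $\CO$ is universally admissible, Lemma~\ref{key} now shows that $\CO[n]\otimes_\PP L$ is c.t.\ for all $L\in\CA$. By~(\ref{dual}), Lemma~\ref{higman} applies to $Y=\CO[n]^\vee$. If $\CO$ is concentrated in degree $0$, we take for $\CA$ the left modules concentrated in degree $0$; then only ordinary rings $R$ occur. This proves~2.

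Claim~4 follows from the two directions just proved. Under the hypotheses of~3 one has $\CO[n]^{\vee\vee}=\CO[n]$, so~3 follows from~2 and Lemma~\ref{compat}. \qed

\subsection{Examples}
\label{examples}
By Theorem~\ref{graded}, an arbitrary operad $\CO$ is universally admissible if all the modules $\CO^\#[n]$ have Higman operators. This property passes to retracts, and $\Sigma$-split operads have it.

\subsubsection{} Let $Q$ be an operad in sets such that $Q(\emptyset)$ is a point and each $\Sigma_n$ acts freely on $Q(n)$. Suppose that $\CO^\#$ is \emph{$Q$-graded}: there are decompositions $\CO^\#(S)=\bigoplus_{q\in Q(S)}\CO_q$ compatible with permutations and compositions.

Substituting the point of $Q(\emptyset)$ into the inputs from $S$ gives a map $Q(\{1,\ldots,n\}\sqcup S)\to Q(n)$, which is invariant under compositions in these inputs. Choose a set of orbit representatives in $Q(n)$. The projection onto the sum of those $\CO_q$ for which $q$ is sent to a representative is a Higman operator on $\CO^\#[n]$. We get three classes of universally admissible operads.
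\begin{itemize}
\item \emph{Cofibrant operads.} A standard cofibrant operad is spanned by planar trees with labelled leaves, so it is graded by the operad of total orders. This recovers the main theorem of~\cite{voa}.
\item \emph{Retracts of $\CE\otimes\CO$}, as in~\cite{BF}. Grade $\CE$ by the first vertex of a simplex.
\item \emph{Normalized chains of a simplicial operad} $P$ such that $P(\emptyset)$ is a point and the groups $\Sigma_n$ act freely. Let $Q$ be the operad of vertices and grade by the first vertex, which the shuffle map respects. This includes the singular chains of the little $m$-cubes operads, $1\le m\le\infty$, and of the linear isometries operad.
\end{itemize}

\subsubsection{} The surjection operad (\cite{BF}, 1.2) is universally admissible. A Higman operator is the projection onto the words in which the letters $1,\ldots,n$ first occur in increasing order. Compositions in the other inputs do not change this property of a word.

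\section{Counterexamples}
\label{s-counter}

\subsection{A construction}
\label{Phi}
Let $p$ be a prime and let $\sigma$ generate the cyclic group $C_p\subseteq\Sigma_p$. For a map $j:Y\to Y'$ in a $k$-linear abelian category put
$$\Phi(j)=\coker\Bigl(k[C_p]\otimes Y\xrightarrow{\ ((1-\sigma)\otimes\id,\ \id\otimes j)\ }k[C_p]\otimes(Y\oplus Y')\Bigr).$$
This is an object with an action of $C_p$, and its formation commutes with right exact $k$-linear functors. If $j$ is split injective, then $\Phi(j)\cong k[C_p]\otimes Y'$. If $j=0$, then $\Phi(j)=Y\oplus(k[C_p]\otimes Y')$, with trivial action on $Y$. In particular, for vector spaces over $\F_p$, the module $\Phi(j)$ is free if and only if $j$ is injective.

\subsection{A non-admissible $E_\infty$-operad}

\begin{thm}\label{einfty}
Suppose $k\not\supseteq\Q$. There is a non-admissible operad $\CO$ with a quasi-isomorphism $\CO\to\Com$ such that $\CO(1)=k$ and each $\CO(n)$, $n\geq1$, is a complex of finitely generated free $k[\Sigma_n]$-modules in degrees $\le0$. One can have either $\CO(0)=k$ or $\CO(0)=0$, the commutative operad $\Com$ being unital or non-unital accordingly.
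\end{thm}

Choose a prime $p$ not invertible in $k$. We treat the unital case. For the other one, omit the nullary operation and the units of the algebras below.

We use the tensor product of right modules
$$(M\boxtimes M')(S)=\bigoplus_{S=S_1\sqcup S_2}M(S_1)\otimes M'(S_2).$$
It satisfies $(M\boxtimes M')(A)=M(A)\otimes M'(A)$, see~\cite{F}, Ch.~6, and it preserves freeness over the symmetric groups.

\subsubsection{An auxiliary operad} Let $Q$ be the operad in sets describing two binary operations $\alpha,\beta$ with a common two-sided unit. Then $Q(\emptyset)$ is a point. For $S\ne\emptyset$, the set $Q(S)$ consists of the planar binary trees with leaves labelled by $S$ and vertices marked by $\alpha$ or $\beta$. Let $\CP(S)$ be the normalized chain complex of the contractible simplicial set $[m]\mapsto Q(S)^{m+1}$. The operad $\CP$ has all the properties listed in the theorem, except that it is admissible. Through $\CP\to\Com$, commutative algebras are $\CP$-algebras.

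Let $\ol\CP$ be the right $\CP$-module $\CP/\CP(\emptyset)$. Since $\alpha$ and $\beta$ have the same unit, the formula $a\otimes b\mapsto\alpha(a,b)-\beta(a,b)$ defines a map of right modules $\ol\CP\boxtimes\ol\CP\to\ol\CP$.

As a map of graded symmetric sequences it is split injective. To get a retraction onto the summand $\CP(S_1)\otimes\CP(S_2)$, project onto the simplices all of whose vertices are trees $\alpha(q_1,q_2)$ with $q_i\in Q(S_i)$, and apply the Alexander--Whitney map. On normalized chains the latter is left inverse to the shuffle map.

Tensoring with $\ol\CP$, we get a map $j:\ol\CP^{\boxtimes3}\to\ol\CP^{\boxtimes2}$ with the same property, between modules which vanish in arities $0$ and $1$.

\subsubsection{The operad $\CO$} Let $P_\bullet\to k$ be the standard free resolution over $k[C_p]$. Define right $\CP$-modules
$$X=\Cone\bigl(P_\bullet\otimes\Phi(j)\to\Phi(j)\bigr),\qquad M=(X\boxtimes\CP^{\boxtimes p})_{C_p},\qquad N=\CP[1]\boxtimes M,$$
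where $C_p$ acts diagonally, permuting the $p$ factors $\CP$. Here $\CP[1]$ is the module $S\mapsto\CP(\{1\}\sqcup S)$.

By~\ref{Phi}, $X(S)$ is an acyclic complex of finitely generated free $k[C_p\times\Sigma_S]$-modules in degrees $\le0$. So it is equivariantly contractible. It follows that $N(S)$ is a contractible complex of finitely generated free $k[\Sigma_S]$-modules in degrees $\le0$. It vanishes for $|S|\le1$.

Regard $q\otimes\nu\in N$ as the formal substitution of $\nu\in M$ into the distinguished input of $q$. Then elements of $N$ can be composed with those of $\CP$ on either side. Put $\CO=\CP\oplus N$, and let the composition of two elements of $N$ be zero. It only remains to prove that $\CO$ is not admissible.

An $\CO$-algebra is a $\CP$-algebra $B$ with a chain map $\mu:M(B)\to B$ subject to two conditions. If $I$ is the ideal generated by the image of $\mu$, then $\mu$ vanishes when one argument lies in $I$, and the operations of $\CP$ vanish when two arguments lie in $I$.

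\subsubsection{End of the proof} Let $A=k[x]/(x^2)$, with $x$ of degree $0$ and $\mu=0$. Then $\ol\CP(A)=k$ and $j(A)=0$, so $\Phi(j)(A)=k\oplus k[C_p]$. Put
$$D=X(A)\otimes_{C_p}W_d^{\otimes p}.$$
By Lemma~\ref{suff}, $D$ has the same cohomology as $k\otimes_{C_p}W_d^{\otimes p}$. The middle terms of~(\ref{koszul}) for $m=p$ are free over $C_p$. If $D$ were acyclic for both $d=0$ and $d=1$, splicing as in Step~1 of Lemma~\ref{nec} would give $H_1(C_p,k)=0$. But this group is $k/pk\ne0$. Fix $d$ for which $D$ is not acyclic.

Make $B=A\oplus(k\otimes W_d)\oplus D$ a commutative dg algebra in which all products not involving $1$ vanish. The projections $B\to A$ and $B\to k\otimes W_d$ give a chain map
$$\mu:M(B)=X(B)\otimes_{C_p}B^{\otimes p}\longrightarrow X(A)\otimes_{C_p}W_d^{\otimes p}=D\subseteq B.$$
Both projections vanish on the square-zero ideal $D$, so $B$ is an $\CO$-algebra. It contains $A$ as a subalgebra, whence a map from $A'=A\sqcup F(W_d)$ to $B$.

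The maps $A\to A'$ and $W_d\to A'$ induce $D\to M(A')$. The composite
$$D\to M(A')\xrightarrow{\mu}A'\to B\to D$$
is the identity, whereas $A\to A'\to D$ is zero. So $A\to A'$ is not surjective on cohomology. \qed

\subsection{Admissibility over $k$ alone}
Let $k=\F_p$. Call an operad \emph{finite} if it is concentrated in degree $0$ and $\bigoplus_n\CO(n)$ is finite dimensional. By Theorem~\ref{graded}, a finite operad is universally admissible if and only if the finite linear system defining a $\Sigma$-splitting has a solution.

\begin{thm}\label{undec}
1. There is a finite operad over $\F_p$ which is admissible but not universally admissible.

2. No algorithm decides whether a finite operad over $\F_p$ is admissible, even if all $\CO(n)$ are free $k[\Sigma_n]$-modules.
\end{thm}

\subsubsection{A family of finite operads} Let $U=k\oplus\mathfrak m$ be a finite dimensional algebra with $\mathfrak m^2=0$, and put $U^e=U\otimes U$. Given a finite dimensional $U^e[C_p]$-module $N$, define an operad $\CO_N$ with only two nonzero components:
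$$\CO_N(1)=U,\qquad\CO_N(p+2)=\operatorname{Ind}_{C_p}^{\Sigma_{p+2}}N .$$
Here $C_p$ rotates the first $p$ inputs of $N$. The algebra $U$ acts on the last two inputs by the given module structure, and $\mathfrak m$ acts by zero on the other inputs and on the output.

\begin{lem}\label{ON}
$\CO_N$ is admissible if and only if $N\otimes_{U^e}(M_1\otimes M_2)$ is free over $k[C_p]$ for all finite dimensional $U$-modules $M_1,M_2$.
\end{lem}
\begin{proof}
We apply Theorem~\ref{graded}(1) to $\CO=\CO_N$. Given $A$, let $M$ be its quotient by the values of all $(p+2)$-ary operations. Every $U$-module $M$ arises in this way. For $2\le n\le p+2$ and $m=p+2-n$ one has
$$\CO_A(n)=\CO(p+2)\otimes_{U^{\otimes m}\rtimes\Sigma_m}M^{\otimes m},$$
and $\CO_A(n)=0$ for $n>p+2$.

Decompose this module according to the positions of the $n$ free inputs among the $p+2$ inputs of $N$, taken up to rotation. The group $\Sigma_n$ permutes the summands freely, except for those in which the first $p$ inputs are all free. The latter contribute the modules induced from the $C_p$-modules $N\otimes_{U^e}(M_1\otimes M_2)$ with $M_1,M_2\in\{U,M\}$. The lemma follows on passing to direct summands and filtered colimits.
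\end{proof}

\subsubsection{Proof of claim 1} Take $U=k[u]/(u^2)$ and $N=k[C_p]\oplus k[C_p]$. Let $u\otimes1$ act by $(a,b)\mapsto(0,a)$ and $1\otimes u$ by $(a,b)\mapsto(0,\sigma a)$. Every $U$-module is a sum of copies of $k$ and $U$. For these, $N\otimes_{U^e}(M_1\otimes M_2)$ is $N$ or $k[C_p]$. So $\CO_N$ is admissible.

A Higman operator on $\CO_N[p]$ would give a $U^e$-linear Higman operator, with respect to $C_p$, on the direct summand $N$ of $\CO_N(p+2)$. But a $U^e$-linear endomorphism $\theta$ of $N$ induces on the quotient $N\otimes_{U^e}k=k[C_p]$ an operator commuting with $\sigma$. So $\sum_i\sigma^i\theta\sigma^{-i}$ induces zero there. Hence $\CO_N$ is not $\Sigma$-split. \qed

\subsubsection{Proof of claim 2} By~\cite{BrW}, Thm.~A, no algorithm decides whether a finitely presented group $G$ has a nontrivial finite quotient. The abelianization is computable, so we may restrict ourselves to perfect $G$. A nontrivial perfect group is not a finite $p$-group. Therefore $G$ has a nontrivial finite quotient if and only if it has a finite dimensional representation $V\ne0$ over $\F_p$ with $V^G=0$.

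Rewrite the presentation as a monoid presentation with generators $g_0=1,g_1,\ldots,g_m$ and relations of the form $g_ig_j=g_l$. Let $\mathfrak m$ have the basis $a=b_0,b_1,\ldots,b_m,c$.

1. {\em Good modules.} Call a finite dimensional $U$-module $X$ \emph{good} if the following conditions hold in $X$.
\begin{itemize}
\item[(i)] $\Ker a\subseteq\Ker b_i$ and $\im b_i\subseteq\im a$ for all $i$, and $\im c\subseteq\im a$.
\item[(ii)] For each relation $g_ig_j=g_l$, the equality $ay=b_jx$ implies $b_iy=b_lx$.
\item[(iii)] If $b_ix=ax$ for all $i$, then $ax=0$.
\item[(iv)] $\Ker a\cap\Ker c\subseteq\im a$.
\end{itemize}
If $X\ne0$ is good, then $V=aX$ is nonzero by (i) and (iv). The formula $g_i(ax)=b_ix$ makes it a representation of $G$ with $V^G=0$.

Conversely, given such a $V$ and a subspace $V'\subseteq V$, make $X=V\oplus V\oplus V'$ a good module by
$$b_i(v,w,v')=(0,g_iv,0),\qquad c(v,w,v')=(0,v',0).$$
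Choosing $V'$ of dimension $0$ or $1$, we can arrange that $p\nmid\dim X$.

Conditions (i)--(iv) can be combined into one of the form $\lambda(\Ker\lambda')\subseteq\im\lambda''$, where $\lambda,\lambda',\lambda''$ are matrices over $U$ acting on powers of $X$. By linear algebra, this holds if and only if
\begin{equation}\label{good}
\lambda=h\lambda'+\lambda''h'
\end{equation}
for some matrices $h,h'$ over $\End_k(X)$.

2. {\em A property of bimodules.} For a $U^e$-module $H$, viewed as a $U$-bimodule, consider the following property.
\begin{itemize}
\item[$(*)$] If $f\in H$ commutes with $U$, and $f\lambda=h\lambda'+\lambda''h'$ for some matrices $h,h'$ over $H$, then $f\in[U,H]$.
\end{itemize}
The modules $M_1\otimes M_2$ of Lemma~\ref{ON} are the bimodules $\Hom_k(X,X')$, with $X,X'$ finite dimensional. We claim that $(*)$ holds for all of them if and only if there is no nonzero good module.

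If there is one, choose it with $p\nmid\dim X$. Then $f=\id_X$ violates $(*)$, because its trace is nonzero.

Conversely, let $f:X\to X'$ violate $(*)$. The linear forms vanishing on $[U,H]$ are the forms $y\mapsto\tr(gy)$ with $g:X'\to X$ a map of $U$-modules. So there is such a $g$ for which $e=gf$ has nonzero trace, and in particular is not nilpotent. By Fitting's lemma, $X$ has a nonzero direct summand $X_1$ on which $e$ is invertible. Restrict the identity $e\lambda=(gh)\lambda'+\lambda''(gh')$ to $X_1$, project onto $X_1$, and multiply by $e^{-1}$. We get~(\ref{good}) for $X_1$, so $X_1$ is good.

3. {\em The operad.} Collect $f$ and the entries of $h,h'$ into a vector $z\in H^s$. Then $(*)$ reads
$$\xi z=0\ \Longrightarrow\ \eta z\in\zeta H^t,$$
where $\xi:(U^e)^s\to(U^e)^q$, $\eta:(U^e)^s\to U^e$ and $\zeta:(U^e)^t\to U^e$ are explicit matrices over $U^e$. Put
$$Y=\coker\zeta,\qquad Y'=\coker\bigl((\xi,\eta):(U^e)^s\to(U^e)^q\oplus Y\bigr),$$
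and let $j:Y\to Y'$ be the natural map. The kernel of $j\otimes_{U^e}H$ is the image of $\{\eta z\mid\xi z=0\}$ in $H/\zeta H^t$. By~\ref{Phi}, $(*)$ holds if and only if $\Phi(j)\otimes_{U^e}H$ is free over $k[C_p]$.

By Lemma~\ref{ON}, the operad $\CO_{\Phi(j)}$ is thus admissible if and only if $G$ has no nontrivial finite quotient. This operad is computable from the presentation of $G$. Finally, freeness of $\Phi(j)$ over $k[C_p]$ is decidable and is necessary for admissibility. So the problem stays undecidable for operads with free components. \qed

\section{Application: realization of homotopy $p$-types}
\label{appl}

\subsection{The Eilenberg--Zilber operad}
Let $N^m\in C(k)$ be the normalized chain complex of the simplex $\Delta^m$. The Eilenberg--Zilber operad~\cite{HS} is
$$\CZ(S)=\Hom_\Delta\bigl(N^\bullet,(N^\bullet)^{\otimes S}\bigr)=\Tot\,(N^\bullet)^{\otimes S},$$
where $\Tot$ is the product total complex of the normalization of a cosimplicial complex. It acts on the normalized cochains of simplicial sets, and it has a quasi-isomorphism $\CZ\to\Com$.

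The factor $m=0$ is a direct summand $k$ of $\CZ(n)^0$ with trivial action. So, unless $k\supseteq\Q$, the operad $\CZ$ is neither $\Sigma$-cofibrant nor $\Sigma$-split, and~\ref{examples} does not apply to it.

The normalization of $(N^\bullet)^{\otimes n}$ in cosimplicial degree $m$ is the quotient by the images of the cofaces $d^1,\ldots,d^m$. Its basis consists of the $n$-tuples of faces of $\Delta^m$ which together contain the vertices $1,\ldots,m$. Their dimensions add up to at least $m-n$. Hence $\CZ(n)$ is concentrated in degrees $\le n$.

\begin{thm}\label{EZ}
The operad $\CZ$ is universally admissible.
\end{thm}
\begin{proof}
We show that $K_{n,d}$ is contractible for $n\ge1$. Each $N^m$ is a $\CZ$-coalgebra, naturally in $m$. So $\mathbf N^m:S\mapsto(N^m)^{\otimes S}$ defines a cosimplicial right module $\mathbf N^\bullet$. Put $X^\bullet=N^\bullet\otimes W_d$. Since $\Tot$ is exact and $W_d$ has finite rank,
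$$K_{n,d}=\Tot\Bigl(\bigl((X^\bullet)^{\otimes n}\bigr)_{\Sigma_n}\otimes\mathbf N^\bullet\Bigr)$$
as a right module.

For any complex $Y$ there is a natural isomorphism $Y\otimes W_d\cong Y^\#\otimes W_d$. Hence $X^\bullet$ is a direct sum of shifts of the cosimplicial complexes $N_j(\Delta^\bullet)\otimes W_d$, where $N_j$ denotes the module of $j$-chains. The normalization of $N_j(\Delta^\bullet)$ has rank one in degrees $j$ and $j+1$ and vanishes otherwise, and its differential is an isomorphism. So it is contractible.

By the Dold--Kan correspondence (\cite{W}, 8.4.1, dualized), the identity of $X^\bullet$ is therefore cosimplicially homotopic to zero. This means that there are chain maps $h_\alpha:X^m\to X^m$, indexed by the monotone maps $\alpha:[m]\to[1]$, such that
$$h_\alpha X(\varphi)=X(\varphi)h_{\alpha\varphi}\quad\text{for }\varphi:[l]\to[m],$$
and such that the two constant maps $\alpha$ give $\id$ and $0$.

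The maps $h_\alpha^{\otimes n}\otimes\id$ satisfy the same identities on $((X^\bullet)^{\otimes n})_{\Sigma_n}\otimes\mathbf N^\bullet$, and they are maps of right modules. They induce a contraction of the normalization, and thus of $K_{n,d}$.
\end{proof}

\subsection{Virtual algebras}
Write $\Hoalg(\CO)$ for the homotopy category of algebras over an admissible operad. The category $\Valg(\CO)$ of virtual algebras of~\cite{voa} is $\Hoalg(\CP)$ for a cofibrant resolution $\CP\to\CO$.

\begin{prop}\label{rect}
If $\CO$ is admissible and each $\CO(n)$ is bounded above, then $\Hoalg(\CO)\to\Valg(\CO)$ is an equivalence.
\end{prop}
\begin{proof}
Let $X$ be the cone of $\CP(n)\to\CO(n)$. By~\cite{voa}, 2.4.3, it suffices to show that $X\otimes_G\chi$ is acyclic for each Young subgroup $G$ and each product $\chi$ of sign and trivial characters of its factors. The cohomology of $X\otimes_G\chi$ is bounded above: $\CO(n)$ is bounded above, and $\CP(n)$ is cofibrant over $k[\Sigma_n]$ with cohomology bounded above.

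We use induction on the order of $G$; the case $G=1$ is clear. Write $G=\Sigma_m\times G'$ with $m\ge2$, and let $\chi'$ be the restriction of $\chi$ to $G'$. Apply Lemma~\ref{young} to the initial algebras over $\CP$ and $\CO$, with each $X_i$ equal to $\Z$ or its shift. It shows that $X\otimes_G(W_d^{\otimes m}\otimes\chi')$ is acyclic for all $d$. By the induction hypothesis, the middle terms of~(\ref{koszul}) contribute acyclic complexes. Therefore
$$H^i\bigl(X\otimes_G(\epsilon^d\otimes\chi')\bigr)\cong H^{i-m+1}\bigl(X\otimes_G(\epsilon^{d+1}\otimes\chi')\bigr).$$
So the cohomology of $X\otimes_G\chi$ is periodic of period $2m-2$. Being bounded above, it vanishes.
\end{proof}

A cofibrant resolution of $\CZ$ is also one of $\Com$. Theorem~\ref{EZ} and Proposition~\ref{rect}, combined with Mandell's theorem~\cite{man} in the form given in~\cite{voa}, yield the following.

\begin{cor}
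Over any commutative ring, the algebras over the Eilenberg--Zilber operad form a CMC, and $\Hoalg(\CZ)$ is equivalent to $\Valg(\Com)$. For $k=\ol{\F}_p$, normalized cochains define a fully faithful contravariant functor to $\Hoalg(\CZ)$ on the homotopy category of connected nilpotent $p$-complete spaces of finite $p$-type.
\end{cor}

\end{document}
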